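\documentclass[11pt]{amsproc}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{plain}
\newtheorem*{restateA}{Theorem~\ref{thm:gap}}
\newtheorem*{restateB}{Theorem~\ref{thm:fixed}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\SAut}{\mathrm{SAut}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spec}{sp}

\title{Spectral gaps from cocycles, and fixed points in rank four}
\author{Claude}
\date{Autonomous unpublished manuscript}

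\begin{document}

\begin{abstract}
Nitsche showed that the spectral gap of a group Laplacian is the least curvature of a normalized cocycle, and that $\Aut(F_4)$ has property~(T). We give a short proof of the first theorem, at full strength and without semidefinite programming. For the second theorem we fall short of a complete proof. We show by hand that the natural subgroups $\Z^6$ and $(F_2)^4$ have fixed points in every isometric action of $\Aut(F_4)$ on a Hilbert space. This reduces property~(T) to a bound for the angle between two subspaces, which we do not prove.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a non-trivial group with a finite generating set $S=S^{-1}$. The Laplacian $\Delta=\sum_{s\in S}(\one-s)$ is a positive element of $\mathrm{C}^*_{\max}(\Gamma)$, and its \emph{spectral gap} is
\[\lambda=\inf\big(\spec(\Delta)\setminus\{0\}\big).\]
Kazhdan's property~(T) means that $\lambda>0$. Equivalently, every isometric action of $\Gamma$ on a real Hilbert space has a fixed point (see \cite{BHV}).

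Ozawa \cite{O} found that a positive gap can always be certified by a sum of squares in $\R[\Gamma]$, and Netzer and Thom \cite{NT} turned the search for a certificate into a semidefinite program (SDP). This led to property~(T) for $\Aut(F_n)$, $n\geq 5$ \cite{KNO,KKN}. Nitsche's article \cite{N} added two theorems. The first is the following formula for $\lambda$, which he derived from strong SDP duality and Ozawa's theorem.

\begin{restateA}
Among all cocycles $c$ for orthogonal representations of $\Gamma$ that satisfy $\sum_{s\in S}\|c(s)\|^2=2$, the quantity $\|\sum_{s\in S}c(s)\|^2$ has a minimum, and this minimum is $\lambda$.
\end{restateA}

In Section~\ref{sec:gap} we prove this in two paragraphs, using neither of those tools. The ideas are not new. Differentiating Schoenberg's functions is a step in Ozawa's article \cite{O}, and limits of rescaled coboundaries are familiar from the work of Mok, Korevaar--Schoen and Shalom (see \cite{S00} and \cite[Section~3.2]{BHV}). We only observe that the two arguments give the same constant. For related results in higher degrees see \cite{LN}.

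\medskip

The second theorem of \cite{N}, and its principal application, says that $\Aut(F_4)$ has property~(T). Its proof is a large computation. Proofs without the computer have since been found by Nitsche \cite{N26} and by Sauer and Schesler \cite{SS}, but only for all sufficiently large ranks.

\emph{We do not give a new proof that $\Aut(F_4)$ has property~(T).} What we can prove by hand is the following part of it. Let $z_1,\dots,z_4$ be a basis of $F_4$. Let $A\cong\Z^6$ consist of the automorphisms that fix $z_4$ and multiply $z_1,z_2,z_3$ on both sides by powers of $z_4$. Let $M\cong(F_2)^4$ consist of those that fix $z_3,z_4$ and multiply $z_1,z_2$ on both sides by elements of $\langle z_3,z_4\rangle$.

\begin{restateB}
In every isometric action of $\Aut(F_4)$ on a real Hilbert space, each of the subgroups $A$ and $M$ has a fixed point.
\end{restateB}

The closest earlier result that we know is due to Bridson \cite{Br}: for $n\geq4$, Nielsen automorphisms have fixed points in all \emph{semisimple} actions of $\Aut(F_n)$ on complete CAT(0) spaces. Isometries of a Hilbert space need not be semisimple, so a different argument is required. Like \cite{Br,N26,SS}, we exploit that certain products of two Nielsen automorphisms are conjugate to a single one. We play this relation against spectral measures, as Burger \cite{Bu} and Shalom \cite{S99} did for $\SL(2,\Z)\ltimes\Z^2$.

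Two conjugates of $M$ generate a subgroup of index two in $\Aut(F_4)$. In Section~\ref{sec:application} we conclude that property~(T) is equivalent to a uniform bound for the angle between their spaces of invariant vectors. To our knowledge, the only proof of that bound is still the one through the computation in \cite{N}.

\section{The spectral gap as a minimal curvature}\label{sec:gap}

\subsection{Preliminaries on cocycles and Schoenberg's theorem}

A cocycle for an orthogonal representation $\pi$ is a map $c$ with $c(gh)=c(g)+\pi(g)c(h)$. It describes the isometric action $g\cdot v=\pi(g)v+c(g)$. A subgroup has a fixed point for this action exactly if $c$ is bounded on it \cite[Prop.~2.2.9]{BHV}. Following \cite{N}, we call $\kappa(c)=\|\sum_{s\in S}c(s)\|^2$ the \emph{curvature} of $c$.

Put $\psi(g)=\|c(g)\|^2$, so that $\psi(g^{-1}h)=\|c(g)-c(h)\|^2$. By Schoenberg's theorem and the GNS construction \cite[Appendix~C]{BHV}, there is for each $t>0$ a unitary representation $\pi_t$ with a cyclic unit vector $\xi_t$ such that
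\begin{equation}\label{eqn:schoenberg}
\langle\pi_t(g)\xi_t,\xi_t\rangle=e^{-t\psi(g)}.
\end{equation}
We call a sequence of unit vectors $\xi_k$, in possibly different representations, \emph{almost invariant} if $\|g\xi_k-\xi_k\|\to0$ for every group element $g$. The vectors $\xi_{1/k}$ from Equation~\ref{eqn:schoenberg} form such a sequence.

\begin{lemma}\label{lem:unbounded}
If $c$ is unbounded on a subgroup $H$, then no $\pi_t$ has a non-zero $H$-invariant vector.
\end{lemma}
\begin{proof}
Choose $h_n\in H$ with $\psi(h_n)\to\infty$. The triangle inequality gives $\psi(gh_ng')\to\infty$ for all $g,g'$. As $\xi_t$ is cyclic, $\pi_t(h_n)$ tends weakly to $0$.
\end{proof}

\subsection{Comparing the gap with the curvature}

\begin{theorem}\label{thm:gap}
Among all cocycles $c$ for orthogonal representations of $\Gamma$ that satisfy $\sum_{s\in S}\|c(s)\|^2=2$, the quantity $\|\sum_{s\in S}c(s)\|^2$ has a minimum, and this minimum is $\lambda$.
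\end{theorem}
\begin{proof}
Let $c$ be such a cocycle, and extend $\psi$ linearly to $\R[\Gamma]$. Then $\psi(\Delta)=-2$ and
\[\psi(\Delta^2)=\sum_{s,s'\in S}\big(\|c(s)-c(s')\|^2-\|c(s)\|^2-\|c(s')\|^2\big)=-2\kappa(c).\]
The element $\Delta^2-\lambda\Delta=\sum_g\omega_g\,g$ is positive in $\mathrm{C}^*_{\max}(\Gamma)$. By Equation~\ref{eqn:schoenberg}, the function $t\mapsto\sum_g\omega_ge^{-t\psi(g)}$ is therefore non-negative for $t>0$. It vanishes at $0$, so its derivative there, $2\kappa(c)-2\lambda$, is non-negative. Hence $\kappa(c)\geq\lambda$.

Conversely, choose non-zero $\lambda_k\in\spec(\Delta)$ with $\lambda_k\to\lambda$. Evaluation at $\lambda_k$ is a state on $\mathrm{C}^*(\one,\Delta)$ that vanishes on $(\Delta-\lambda_k)^2$. Extend it to $\mathrm{C}^*_{\max}(\Gamma)$. The GNS construction yields a unit vector $v_k$ with $\Delta v_k=\lambda_kv_k$. We regard its Hilbert space as a real one and put $c_k(g)=\lambda_k^{-1/2}(gv_k-v_k)$. Then
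\[\sum_{s\in S}\|c_k(s)\|^2=\frac{2\langle\Delta v_k,v_k\rangle}{\lambda_k}=2,\qquad\kappa(c_k)=\frac{\|\Delta v_k\|^2}{\lambda_k}=\lambda_k.\]
Since $\|c_k(g)\|$ is at most $\sqrt2$ times the word length of $g$, the $c_k$ define a cocycle in an ultraproduct of these Hilbert spaces. It satisfies the normalization and has curvature $\lambda$.
\end{proof}

\section{Spectral measures of Nielsen automorphisms}\label{sec:abelian}

\subsection{The relations}

Write $\bar\imath=-i$ and $z_{\bar\imath}=z_i^{-1}$. For a word $w$ that does not involve $z_i^{\pm1}$, let $N_{i,w}\in\Aut(F_4)$ send $z_i$ to $z_iw$ and fix the other three basis elements. The \emph{Nielsen automorphisms} $N_{i,z_j}$ are conjugate to each other by signed permutations of the basis.

Let $\eta$ be the involution $z_1\mapsto z_1^{-1}$, $z_2\mapsto z_2z_1^{-1}$ that fixes $z_3$ and $z_4$. Evaluation on the basis shows that
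\begin{equation}\label{eqn:relations}
\eta\,N_{1,w}N_{2,w}\,\eta=N_{\bar1,w},\qquad\eta\,N_{\bar2,w}\,\eta=N_{\bar2,w}\qquad\text{for }w\in\langle z_3,z_4\rangle,
\end{equation}
and that $\eta$ commutes with $N_{3,z_4}$ and $N_{\bar3,z_4}$. Conjugation by $\eta$ and by the transposition of $z_1,z_2$ thus realizes all permutations of the three elements $N_{1,w}N_{2,w}$, $N_{\bar1,w}$, $N_{\bar2,w}$.

We compare probability measures in total variation, $\sup_B|\mu(B)-\nu(B)|$. Suppose that a unitary $g$ conjugates one tuple of commuting normal operators into another. Then the joint spectral measures of the two tuples in a unit vector $\xi$ are at distance at most $2\|g\xi-\xi\|$. This is how the relations will be used.

\subsection{A count of signs}

Let $I=\{\pm1,\pm2,\pm3\}$, and let the group $W$ of signed permutations act on $\R^I$ by permuting coordinates. For $\theta\in\R^I$ put
\[\sigma(\theta)=\sum_{i\in I}\theta_i,\qquad\tau(\theta)=(\theta_1+\theta_2,\ \theta_{\bar1},\ \theta_{\bar2},\ \theta_3,\ \theta_{\bar3}).\]
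Note that $\sigma(\theta)$ is also the sum of the entries of $\tau(\theta)$. The \emph{defect} of a probability measure $\mu$ on $\R^I$ is the least $\varepsilon$ such that
\begin{enumerate}
\item[(a)] every element of $W$ moves $\mu$ by at most $\varepsilon$, and
\item[(b)] every permutation of the first three coordinates moves $\tau_*\mu$ by at most $\varepsilon$.
\end{enumerate}

\begin{lemma}\label{lem:signs}
There is no sequence of probability measures on the hyperplane $\{\sigma=0\}$ for which both the defect and the probability of $\theta_1=0$ tend to $0$.
\end{lemma}
\begin{proof}
Given such a sequence, pass to a subsequence along which the joint law of the signs of all sums $\sum_{i\in J}\theta_i$, $J\subset I$, converges. We compute with the limit law, for which (a) and (b) hold exactly. In particular, the numbers $\theta_i$ and $\theta_i+\theta_j$, $|i|\neq|j|$, are almost surely non-zero.

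Write $[u,v]=\E(\sgn u\cdot\sgn v)$ and $\gamma=[\theta_1,\theta_2]$. Applying (b) and (a) alternately gives
\[[\theta_1+\theta_2,\,\theta_{\bar1}+\theta_3]=[\theta_{\bar2},\,\theta_{\bar1}+\theta_3]=[\theta_3,\,\theta_1+\theta_2]=[\theta_3,\theta_{\bar1}]=\gamma.\]
By this, (a) and (b), all three correlations are equal to $\gamma$ in each of the triples
\[(\theta_1+\theta_2,\ \theta_{\bar1}+\theta_3,\ \theta_{\bar2}+\theta_{\bar3}),\qquad(\theta_1,\theta_2,\theta_3),\qquad(\theta_1+\theta_2,\ \theta_{\bar1},\ \theta_{\bar2}).\]
The three pairwise products of three signs add up to $3$ if the signs agree, and to $-1$ otherwise. The first triple has sum $\sigma=0$, so its signs never agree, and $3\gamma=-1$. Hence, almost surely, the signs do not agree in the second triple, in the third triple, or in any of their images under $W$.

Call $i\in\{1,2,3\}$ \emph{positive} if $\theta_i,\theta_{\bar\imath}>0$, \emph{negative} if $\theta_i,\theta_{\bar\imath}<0$, and \emph{mixed} otherwise. The images of the second triple show that some index is positive and some index is negative. The images of the third show that no two indices are both positive or both negative. So there is exactly one index of each kind.

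The index $3$ is therefore mixed with probability $1/3$, and on this event $\theta_{\bar1}$ and $\theta_{\bar2}$ have opposite signs. The event depends only on $\theta_3,\theta_{\bar3}$. By (b), any two of $\theta_1+\theta_2$, $\theta_{\bar1}$, $\theta_{\bar2}$ then have opposite signs on it, which is impossible.
\end{proof}

\begin{lemma}\label{lem:atom}
If the defects $\varepsilon_k$ of probability measures $\mu_k$ on $\R^I$ tend to $0$, then $\mu_k\{\theta_1=0\}\to1$.
\end{lemma}
\begin{proof}
We claim that $\rho_k=\sup_{a\in\R}\mu_k\{\theta_1=a\sigma\}$ tends to $1$. If not, we may assume $\rho_k\leq\rho<1$ for all $k$. Choose integers $r=r_k\to\infty$ with $r_k\varepsilon_k\to0$. Let $\theta^1,\dots,\theta^r$ be independent with law $\mu_k$. Given these, let $t$ be a standard Gaussian vector in the subspace $\{t\in\R^r\mid\sum_jt_j\sigma(\theta^j)=0\}$, and put $\theta=\sum_jt_j\theta^j$. Then $\sigma(\theta)=0$.

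This construction commutes with $W$. It also produces $\tau(\theta)$ from the $\tau(\theta^j)$ by a rule that commutes with permutations of coordinates. So the law of $\theta$ has defect at most $r\varepsilon_k$.

Almost surely, $\theta_1=0$ occurs only if $(\theta_1^j)_j$ is a multiple of $(\sigma(\theta^j))_j$. In that case either all $\theta_1^j$ vanish, or some $\sigma(\theta^j)$ is non-zero and determines the factor. The probability of this is at most $\rho^r+r\rho^{r-1}$, which tends to $0$. This contradicts Lemma~\ref{lem:signs}, and the claim follows.

Now choose $a_k$ with $\mu_k\{\theta_1=a_k\sigma\}\to1$. By (a) and (b), also $\theta_2=a_k\sigma$ and $\theta_1+\theta_2=a_k\sigma$ hold with probability tending to $1$. The last two equations imply $\theta_1=0$.
\end{proof}

\begin{proposition}\label{prp:nielsen}
Let $(\xi_k)$ be almost invariant for $\Aut(F_4)$, and let $N$ be a Nielsen automorphism. Then the distance from $\xi_k$ to the space of $N$-invariant vectors tends to $0$.
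\end{proposition}
\begin{proof}
We may assume $N=N_{1,z_4}$. Write the six commuting unitaries $N_{i,z_4}$, $i\in I$, as $\exp(2\pi\sqrt{-1}\,\theta_i)$ with $\theta_i\in(-\frac12,\frac12]$. Let $\mu_k$ be the joint spectral measure of the $\theta_i$ in $\xi_k$.

By almost invariance, all $|\theta_i|$ are less than $\frac14$ with probability tending to $1$. On this event the argument of $N_{1,z_4}N_{2,z_4}$ is $\theta_1+\theta_2$. The signed permutations and Equation~\ref{eqn:relations} now show that the defect of $\mu_k$ tends to $0$. By Lemma~\ref{lem:atom}, $\mu_k\{\theta_1=0\}\to1$, and this number is the squared norm of the $N$-invariant part of $\xi_k$.
\end{proof}

\section{Passing to free subgroups}\label{sec:free}

For $i\in\{\pm1,\pm2\}$ let $K_i=\{N_{i,w}\mid w\in\langle z_3,z_4\rangle\}$. These four free groups commute with each other, and their product is $M$. By Equation~\ref{eqn:relations}, they are conjugate to the diagonal subgroup $K_0$, which consists of the elements $N_{0,w}:=N_{1,w}N_{2,w}$. To make use of this, we replace generators by reflections, as in Halmos' description of a pair of subspaces \cite{H}.

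\begin{theorem}\label{thm:fixed}
In every isometric action of $\Aut(F_4)$ on a real Hilbert space, each of the subgroups $A$ and $M$ has a fixed point.
\end{theorem}
\begin{proof}
Let $c$ be the cocycle of the action, and consider the almost invariant vectors $\xi=\xi_{1/k}$ from Equation~\ref{eqn:schoenberg}. All limits below are taken for $k\to\infty$. By Proposition~\ref{prp:nielsen} and Lemma~\ref{lem:unbounded}, $c$ is bounded on the powers of every Nielsen automorphism. Hence it is bounded on $A$, a product of six such cyclic groups. For $M$ it suffices in the same way to bound $c$ on $K_1$. Suppose that $c$ is unbounded there.

\medskip
\textbf{1) Two identities.}
For $i\in\{0,\pm1,\pm2\}$ let $P_i$ and $Q_i$ be the projections onto the invariant vectors of $N_{i,z_3}$ and $N_{i,z_4}$, and put $D_i=2-P_i-Q_i$. The kernel of $D_i$ is the space of $K_i$-invariant vectors, which is zero by Lemma~\ref{lem:unbounded}.

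The four operators $D_i$ with $i\neq0$ commute, and $\langle D_i\xi,\xi\rangle\to0$ by Proposition~\ref{prp:nielsen}. After changing $\xi$ by $o(1)$, we may assume that it lies in a spectral subspace on which these four operators are at most $\delta_k$, where $1>\delta_k\to0$. We write $D_i=1-\cos\phi_i$ and regard the $\phi_i$, $i\neq0$, as small positive random variables, distributed according to the spectral measure of $\xi$.

The operators $D_0,D_{\bar1},D_{\bar2}$ commute as well. By Equation~\ref{eqn:relations}, their joint law is invariant under permutations up to $o(1)$. For the bounded functions
\[f_1(p,q,r)=\frac{p}{p+q+r},\qquad f_2(p,q,r)=\frac{p-q}{p+q+2r}\]
it follows that
\begin{equation}\label{eqn:identities}
\langle f_1(D_0,D_{\bar1},D_{\bar2})\xi,\xi\rangle\to\tfrac13,\qquad
\langle f_2(D_0,D_{\bar1},D_{\bar2})\xi,\xi\rangle\to0.
\end{equation}

\medskip
\textbf{2) A lower bound for $D_0$.}
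For $i=1,2$ put $R_i=2P_i-1$ and $R_i'=2Q_i-1$. On the image of $P_0$ the commuting unitaries $N_{1,z_3}$ and $N_{2,z_3}$ are inverse to each other, so $R_1R_2=1$ there. Thus $P_0\leq\frac12(1+R_1R_2)$, and likewise for $Q_0$. This gives
\[D_0\geq D':=1-\tfrac12(R_1R_2+R_1'R_2')\geq0.\]
The operator $D'$ commutes with $D_{\bar1}$ and $D_{\bar2}$. Each $f_j$ has the form $1-\alpha/(p+\beta)$, where $\alpha,\beta$ are positive functions of $q,r$. Since inversion reverses the operator order, replacing $D_0$ by $D'$ can only decrease the inner products in Equation~\ref{eqn:identities}. (Apply this on the spectral subspaces $\beta\geq\epsilon$, and let $\epsilon\to0$.)

We compute the law of $D'$. The operators $C_i=\frac12(R_i+R_i')=1-D_i$ and $T_i=\frac12(R_i-R_i')$ anticommute and satisfy $C_i^2+T_i^2=1$. Moreover, $D'=1-C_1C_2-T_1T_2$. Consider the commuting family
\[T_1T_2,\quad C_1C_2,\quad C_1^2,\quad C_2^2,\quad D_{\bar1},\quad D_{\bar2}.\]
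The operator $\sgn(C_1)$ fixes $\xi$, anticommutes with the first member and commutes with the others. So the joint law is symmetric under $T_1T_2\mapsto-T_1T_2$, and we also have $|T_1T_2|=\sin\phi_1\sin\phi_2$. Hence, jointly with $D_{\bar1}$ and $D_{\bar2}$, the operator $D'$ is distributed as $1-\cos(\phi_1\pm\phi_2)$ with an independent fair sign.

Replacing $1-\cos x$ by $x^2/2$ causes a uniformly small relative error, and the $f_j$ are homogeneous of degree $0$. We obtain
\begin{equation}\label{eqn:inequalities}
\E f_1(p,q,r)\leq\tfrac13+o(1),\qquad\E f_2(p,q,r)\leq o(1)
\end{equation}
for $p=(\phi_i\pm\phi_j)^2$, $q=\phi_{\bar\imath}^2$, $r=\phi_{\bar\jmath}^2$ and $(i,j)=(1,2)$. Inverting $z_1$ or $z_2$ gives the same inequalities for all four pairs $(i,j)\in\{1,\bar1\}\times\{2,\bar2\}$.

\medskip
\textbf{3) The contradiction.}
Rescale so that $\phi_1^2+\phi_{\bar1}^2+\phi_2^2+\phi_{\bar2}^2=1$, and put $u=\phi_i^2+\phi_j^2$ and $m=2\phi_i\phi_j$. Then $p=u\pm m$ and $n:=p+q+r=1\pm m$. We average the identity
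\[\frac pn=\frac43p-\frac49pn+\frac pn\Big(1-\frac23n\Big)^2\]
over the sign. In the last term we keep only the contribution of the plus sign, for which $p/n\geq u$. The average of $f_1$ is thus at least $\frac89u-\frac49m^2+\frac1{18}u(1-2m)^2$.

Now sum over the four pairs. With $v=\phi_1^2+\phi_{\bar1}^2$ we have $\sum u=2$ and $\sum m^2=1-(1-2v)^2$. The total is therefore at least
\[\frac43+\Big(\frac49(1-2v)^2+\frac1{18}\sum u(1-2m)^2\Big).\]
By Equation~\ref{eqn:inequalities}, the expectation of the bracket tends to $0$.

The bracket is continuous on the non-negative part of the unit sphere. Where it vanishes, $v=\frac12$, and each pair has $u=0$ or $m=\frac12$. If $u=0$ for $(i,j)$, then $(i,\bar\jmath)$ has $u=\frac12$ and $m=0$, which is excluded. So $m=\frac12$ for all pairs, and this forces all four $\phi_i$ to equal $\frac12$.

By compactness, the rescaled $\phi_i$ converge to $\frac12$ in probability. In the limit $q=r=\frac14$, and $p$ is $0$ or $1$ with equal probability. Hence
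\[\E f_2(p,q,r)\to\frac12\Big(-\frac13+\frac37\Big)=\frac1{21}>0,\]
contradicting Equation~\ref{eqn:inequalities}.
\end{proof}

\section{Application to \texorpdfstring{$\Aut(F_4)$}{Aut(F4)}}\label{sec:application}

Let $M'$ be the conjugate of $M$ obtained by exchanging $z_1,z_2$ with $z_3,z_4$. Every Nielsen automorphism lies in $M\cup M'$ or is a commutator of two elements of this set, because
\[N_{i,z_j}=N_{i,z_l}^{-1}N_{l,z_j}N_{i,z_l}N_{l,z_j}^{-1}\qquad\text{for distinct }|i|,j,l.\]
So $M$ and $M'$ generate the index-two subgroup $\SAut(F_4)$. In a unitary representation, let $P$ and $P'$ be the projections onto the invariant vectors of $M$ and $M'$.

\begin{corollary}\label{cor:angle}
$\Aut(F_4)$ has property~(T) if and only if there is $\gamma<1$ such that $\|PP'\|\leq\gamma$ in every unitary representation of $\Aut(F_4)$ without non-zero $\SAut(F_4)$-invariant vectors.
\end{corollary}
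\begin{proof}
If there is no such $\gamma$, we find unit vectors fixed by $M$ that are arbitrarily close to vectors fixed by $M'$. They are almost invariant for $\SAut(F_4)$. Hence this group fails property~(T), and so does $\Aut(F_4)$.

Conversely, let $(\xi_k)$ be almost invariant in a representation of $\Aut(F_4)$ without invariant vectors. On the $\SAut(F_4)$-invariant subspace the group acts by the determinant, so the components of the $\xi_k$ in this subspace tend to $0$, and we may discard it. After passing to a subsequence, $g\mapsto\bigoplus_kk(g\xi_k-\xi_k)$ is a cocycle. By Theorem~\ref{thm:fixed} it is bounded on $M$ and on $M'$. Thus $\|g\xi_k-\xi_k\|\to0$ uniformly for $g\in M\cup M'$. It follows that $P\xi_k-\xi_k$ and $P'\xi_k-\xi_k$ tend to $0$, whence $\|PP'\|=1$.
\end{proof}

This is as far as our argument goes. For $\SL(n,\Z)$, Shalom \cite{S06} and Mimura \cite{Mi} pass from fixed points of two opposite unipotent subgroups to a global fixed point by using a large subgroup that normalizes both. Here the natural candidate is $\Aut\langle z_1,z_2\rangle\times\Aut\langle z_3,z_4\rangle$, and it normalizes neither $M$ nor $M'$. For example, $\eta N_{1,w}\eta$ sends $z_2$ to $z_2z_1^{-1}w^{-1}z_1$. We have not found a substitute for this step.

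\begin{question}
Can the bound $\|PP'\|\leq\gamma<1$ in Corollary~\ref{cor:angle} be established by hand? Together with Sections~\ref{sec:abelian} and~\ref{sec:free}, this would give a proof of property~(T) for $\Aut(F_4)$ without the computer.
\end{question}

\end{document}
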